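\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[Strong asymptotic freeness with amalgamation]{Strong asymptotic freeness with amalgamation and sharp rates for Haar quantum unitary random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in a suitable representation, a Haar distributed $N\times N$ quantum unitary random matrix lies at operator norm distance $1/N+O(N^{-3})$ from a Haar unitary which is exactly free from $M_N(\C)$, and that this is optimal. As a consequence, such matrices are strongly asymptotically free, with amalgamation over an arbitrary unital C$^*$-algebra $\mc B$, from matrices with entries in $\mc B$.

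We also find the sharp form of the $O(N^{-2})$ moment estimate of Curran and Speicher. The largest error in degree $2m$ is asymptotic to $2\sin^2(\min\{(m-1)/N,\pi/2\})$, uniformly in $m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Voiculescu \cite{voi}, Haar unitary random matrices become free from deterministic matrices as the dimension $N$ grows. Collins and Male \cite{cm} proved that this asymptotic freeness is \emph{strong}: it governs the operator norms of polynomials as well as their traces. There are quantitative results for deterministic matrices with entries in $M_d(\C)$, see \cite{par} and, for Ginibre matrices, \cite{cy}, but the bounds depend on $d$. Some restriction on the entries is unavoidable, even for moments \cite[Section 5]{cs}.

Curran and Speicher \cite{cs} discovered that the restriction disappears when the unitary group is replaced by Wang's quantum unitary group \cite{wang}. Let $\mc B$ be any unital C$^*$-algebra, and let $U=(U(l))_{l\in\N}$ be freely independent Haar quantum unitary $N\times N$ matrices. Let $u=(u(l))_{l\in\N}$ be free Haar unitaries which commute with $\mc B$ and are exactly free from $M_N(\mc B)$ with amalgamation over $\mc B$. Their main theorem says that the $\mc B$-valued expectation $\E$ of a word of fixed length in $U$ and uniformly bounded elements of $M_N(\mc B)$ changes by $O(N^{-2})$ when $U$ is replaced by $u$. The proof expands a Weingarten matrix of fixed size. It does not identify the constant, and it does not address long words, norms or spectra. We know of no stronger result for this model. The closest is Brannan's strong convergence theorem \cite{bra}, which concerns the rescaled \emph{entries} of a Haar quantum orthogonal matrix.

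In this paper we compare $U$ with $u$ in operator norm. Put
\[
\theta_N=\tfrac12\arcsin(2/N)=N^{-1}+O(N^{-3})\qquad(N\geq2).
\]

\begin{mainthm}\label{A}
Let $N\geq 2$. The reduced C$^*$-algebras generated by the entries of $U$ and by the entries of $u$ have faithful unital representations on one Hilbert space, with a unit vector inducing both of their canonical states, such that
\[
\|U(l)-u(l)\|\leq 2\sin(\theta_N/2)=N^{-1}+O(N^{-3})\qquad(l\in\N).
\]
For any faithful unital representations on one Hilbert space, $\|U(l)-u(l)\|\geq N^{-1}-2N^{-3}$.
\end{mainthm}

The construction has a symmetry which cancels first order errors, and this leads to the following estimates. If $P$ is a $*$-polynomial with coefficients in $M_N(\mc B)$, write $\|P\|_\infty$ for the supremum of $\|P(v)\|$ over all families $v$ of unitary $N\times N$ operator matrices (Definition \ref{poly}). For a monomial this is at most the product of the norms of the coefficients.

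\begin{mainthm}\label{B}
Let $N\geq2$, let $\mc B$ be a unital C$^*$-algebra, and let $P$ be a $*$-polynomial of degree at most $n$ with coefficients in $M_N(\mc B)$ and $\|P\|_\infty\leq1$.
\begin{enumerate}
\item If $n\geq2$, then $\|\E[P(U)]-\E[P(u)]\|\leq\frac12(n-2)^2\theta_N^2$.
\item We have $-n\theta_N\leq\|P(U)\|-\|P(u)\|\leq\frac12n^2\theta_N^2$.
\item If $P$ is self-adjoint, the spectra of $P(U)$ and $P(u)$ are at Hausdorff distance at most $n\theta_N$.
\end{enumerate}
\end{mainthm}

Part (1) contains the theorem of Curran and Speicher. Part (2) gives strong asymptotic freeness with amalgamation, with no exactness or other condition on $\mc B$; see Theorem \ref{limit}. There we also show that the boundedness assumption in the asymptotic (infinitesimal) freeness theorem of \cite{cs} can be dropped when the $*$-distributions converge in norm.

Every power of $N$ in Theorem \ref{B} is optimal. For moments we determine the worst case in the whole range of degrees. Let $\Delta_N(m)$ be the supremum of $\|\E[P(U)]-\E[P(u)]\|$ over all $\mc B$ and all $P$ of degree at most $2m$ with $\|P\|_\infty\leq1$.

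\begin{mainthm}\label{C}
As $N\to\infty$, uniformly in $m\geq2$,
\[
\Delta_N(m)=\bigl(1+O(N^{-2/5})\bigr)\cdot2\sin^2\Bigl(\min\Bigl\{\frac{m-1}{N},\frac\pi2\Bigr\}\Bigr).
\]
The same formula holds if the supremum is restricted to $\mc B=M_{N^4}(\C)$ and to monomials in one unitary and its adjoint with contractive coefficients.
\end{mainthm}

Thus $N^2\Delta_N(m)\to2(m-1)^2$ for fixed $m$, and asymptotic freeness holds uniformly over words of length $2m$ if and only if $m=o(N)$.

The proofs do not use Weingarten calculus. We start from the splitting of $U$ into a creation part and an annihilation part, which comes from Vergnioux's orientation of quantum Cayley trees \cite{ver}. (Creation operators are also used to approximate classical Haar unitaries in the path-recording method of Ma and Huang \cite{mh}.) The range projections of the creation parts nearly satisfy a ping-pong condition which forces freeness. Our main step is to make this condition exact by a small rotation in an amplification of the regular representation.

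Section 2 fixes notation and recalls the representation theory that we need. In Section 3 we compute the ranges of the creation operators, and in Section 4 we construct the rotation. The first part of Section 5 derives the estimates and the limit theorems, and the second part proves optimality.

\section{Preliminaries and notations}

Throughout, $N\geq2$, $M_N=M_N(\C)$, and tensor products of C$^*$-algebras are minimal. We write $e_i$ for the basis vectors of $\C^N$, $e_{ij}$ for the matrix units and $\tr_N$ for the normalized trace. The unit vector
\[
\beta=N^{-1/2}\sum_{i=1}^Ne_i\otimes e_i
\]
satisfies $\langle(a\otimes1)\beta,\beta\rangle=\tr_N(a)$ for $a\in M_N$. The transpose of an operator matrix $v=(v_{ij})$ is $v^\top=(v_{ji})$.

\begin{para}\textbf{Free probability.}
Let $E$ be a conditional expectation from a unital algebra onto a unital subalgebra $\mc B$. A family of subalgebras containing $\mc B$ is \emph{free with amalgamation over $\mc B$} if
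\begin{equation}\label{free}
E\bigl[(a_1-E[a_1])\dotsb(a_k-E[a_k])\bigr]=0
\end{equation}
whenever the $a_j$ are taken from the subalgebras, neighbours from different ones. Let $E'$ be a second $\mc B$-bimodule map into $\mc B$, with $E'[1]=0$. The family is \emph{infinitesimally free} \cite{bsh,cs} if, in addition, for the same $a_j$,
\begin{equation}\label{inffree}
E'\bigl[(a_1-E[a_1])\dotsb(a_k-E[a_k])\bigr]=\sum_{j=1}^kE\bigl[(a_1-E[a_1])\dotsb E'[a_j]\dotsb(a_k-E[a_k])\bigr].
\end{equation}
These terms are applied to sets through the algebras which they generate together with $\mc B$. We write $*_{\mc B}$ for the reduced amalgamated free product of C$^*$-algebras. It is characterized by being generated by free copies of the factors, with an expectation whose GNS representation is faithful.
\end{para}

\begin{para}\textbf{Quantum unitary group.}
Wang's algebra $A_u(N)$ is the universal C$^*$-algebra generated by the entries of an $N\times N$ matrix $U$ such that both $U$ and $U^\top$ are unitary. The free product of countably many copies of it is a compact quantum group, whose Haar state $\psi_N$ is the free product of the Haar states \cite{wang}. Let $(H,\Omega_0)$ be the GNS space and cyclic vector of $\psi_N$, and let $\mc A_N\subset B(H)$ be the image of the free product. The generating matrices $U(l)\in M_N\otimes\mc A_N$, $l\in\N$, are the \emph{freely independent Haar quantum unitary random matrices}.

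Let $S=\N\times\{1,*\}$, and let $s\mapsto\bar s$ exchange $(l,1)$ and $(l,*)$. For $s=(l,\epsilon)$ put $U_s=U(l)^\epsilon$, so that $U_{\bar s}=U_s^*$. We regard $S$ as an alphabet and write $|w|$ for the length of a word $w$. The next statement combines Banica's fusion rules, Wang's description of the corepresentations of a free product, and Woronowicz's orthogonality relations for a tracial Haar state.
\end{para}

\begin{thm}[\cite{ban,wang,wor}]\label{pw}
The irreducible unitary corepresentations $\rho^w=(\rho^w_{ab})_{a,b=1}^{d_w}$ of the free product are indexed by the words $w$ in $S$. Here $\rho^\emptyset=1$, $\rho^{(l,1)}_{ij}=U(l)_{ij}$, $\rho^{(l,*)}_{ij}=(U(l)_{ij})^*$, and
\[
\rho^s\otimes\rho^w\cong\begin{cases}\rho^{sw}\oplus\rho^{w'},&w=\bar sw',\\ \rho^{sw},&w\text{ does not begin with }\bar s.\end{cases}
\]
The vectors $\sqrt{d_w}\,\rho^w_{ab}\Omega_0$ form an orthonormal basis of $H$.
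\end{thm}

\begin{para}\textbf{The free model.}
Consider the reduced free product of $(M_N,\tr_N)$ and $C^*_r(\mathbb F_\infty)$, and let $u(l)$ be the generators of $\mathbb F_\infty$. Since this algebra contains $M_N$ unitally, it has the form $M_N\otimes\mc C_N$, with faithful trace $\tr_N\otimes\varphi_N$, where $\mc C_N$ is generated by the entries of the $u(l)$. For a single unitary this is the reduced Brown algebra, see \cite{mcc,cu}. We put $u_s=u(l)^\epsilon$ for $s=(l,\epsilon)$.

Given a unital C$^*$-algebra $\mc B$, we write $\E$ for either of the expectations $\tr_N\otimes\psi_N\otimes\id_{\mc B}$ and $\tr_N\otimes\varphi_N\otimes\id_{\mc B}$. Both restrict to $E_N=\tr_N\otimes\id_{\mc B}$ on $M_N(\mc B)$. Tensoring with $\mc B$ turns freeness into freeness over $\mc B$ and preserves faithfulness, so
\begin{equation}\label{model}
M_N\otimes\mc C_N\otimes\mc B=M_N(\mc B)*_{\mc B}\bigl(C^*_r(\mathbb F_\infty)\otimes\mc B\bigr).
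\end{equation}
In particular, $u$ realizes the distribution with which $U$ is compared in \cite{cs}.
\end{para}

\begin{defn}\label{poly}
A \emph{$*$-polynomial of degree at most $n$ with coefficients in $M_N(\mc B)$} is a finite sum $P$ of formal monomials
\[
A_0v_{s_1}A_1\dotsb v_{s_k}A_k\qquad(0\leq k\leq n,\ s_j\in S,\ A_j\in M_N(\mc B)).
\]
If $\mc C$ is a unital C$^*$-algebra and $v=(v_s)_{s\in S}$ is a family of unitaries in $M_N\otimes\mc C$ with $v_{\bar s}=v_s^*$, then $P(v)$ is an element of $M_N\otimes\mc C\otimes\mc B$. We let $\|P\|_\infty$ be the supremum of $\|P(v)\|$ over all such $\mc C$ and $v$. We call $P$ \emph{self-adjoint} if every $P(v)$ is self-adjoint.
\end{defn}

\section{Some results on the regular representation}

In this section we split $U_s$ into two partial isometries and locate their ranges.

\begin{notation}
Let $H_w$ be the span of the vectors $\rho^w_{ab}\Omega_0$. Let $p_k$ be the projection of $\C^N\otimes H$ onto $\bigoplus_{|w|=k}\C^N\otimes H_w$, and put $p_{\geq k}=\sum_{j\geq k}p_j$. Define
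\[
C_s=\sum_{k\geq0}p_{k+1}U_sp_k,\qquad Q_s=C_sC_s^*.
\]
The entries of $U_s$ are coefficients of $\rho^s$. By the fusion rules, $C_s$ is therefore the direct sum over $w$ of maps $\C^N\otimes H_w\to\C^N\otimes H_{sw}$, and
\[
U_s=C_s+C_{\bar s}^*.
\]
\end{notation}

\begin{lem}\label{split}
The operator $Q_s$ is a projection which commutes with every $p_k$, and $Q_sp_0=0$. Moreover,
\[
C_s=Q_sU_s=U_s(1-Q_{\bar s}).
\]
\end{lem}

\begin{proof}
In the identity $(C_s+C_{\bar s}^*)(C_{\bar s}+C_s^*)=1$, compare the parts which raise the length by two and the parts which preserve it. This gives $C_sC_{\bar s}=0$ and $C_sC_s^*+C_{\bar s}^*C_{\bar s}=1$ for every $s$. As $C_{\bar s}C_s=0$, the two summands have product zero, so they are complementary projections. Hence $C_s$ is a partial isometry with final projection $Q_s$ and initial projection $1-Q_{\bar s}$, while $C_{\bar s}^*$ has final projection $1-Q_s$ and initial projection $Q_{\bar s}$. All the assertions follow.
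\end{proof}

For a nonempty word $x=sw$, define $\vartheta_x\in[0,\pi/2)$ by
\[
\cos^2\vartheta_x=\frac{d_x}{Nd_w}.
\]

\begin{lem}\label{angle}
We have $\vartheta_x\leq\theta_N$, and $\vartheta_x=0$ if $|x|=1$.
\end{lem}

\begin{proof}
From $\sin2\theta_N=2/N$ we get $\tan\theta_N+\cot\theta_N=N$. We claim that $d_{sw}/d_w\geq\cot\theta_N$. If $w$ does not begin with $\bar s$, and in particular if $w$ is empty, the ratio is $N$. If $w=\bar sw'$, then by induction on the length it is $N-d_{w'}/d_w\geq N-\tan\theta_N=\cot\theta_N$. Thus $\cos^2\vartheta_x\geq N^{-1}\cot\theta_N=\cos^2\theta_N$.
\end{proof}

The next proposition says that, once $H_x$ is enlarged, the range of $C_s$ in $\C^N\otimes H_x$ makes the angle $\vartheta_x$ with a subspace on which $M_N$ compresses to its trace.

\begin{prop}\label{range}
Let $x=sw$. There are finite dimensional Hilbert spaces $L_x$ and $R_x$, an identification $H_x\oplus R_x=\C^N\otimes L_x$, and maps $J_x:L_x\to\C^N\otimes H_x$ and $J'_x:L_x\to\C^N\otimes R_x$ with the following properties.
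\begin{enumerate}
\item $J_x$ is an isometry onto $C_s(\C^N\otimes H_w)$.
\item $J'_x$ is an isometry if $\vartheta_x\neq0$, and is zero otherwise.
\item $\beta\otimes\zeta=\cos\vartheta_x\,J_x\zeta+\sin\vartheta_x\,J'_x\zeta$ for all $\zeta\in L_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $H_w$ with $\C^{d_w}\otimes\C^{d_w}$ by $\sqrt{d_w}\rho^w_{ab}\Omega_0\mapsto e_a\otimes e_b$, and do the same for $H_x$. Let $\gamma:\C^{d_x}\to\C^N\otimes\C^{d_w}$ be an isometric intertwiner from $\rho^x$ to $\rho^s\otimes\rho^w$, and let $\bar\gamma$ be its entrywise conjugate. The component of $\rho^s_{ij}\rho^w_{ab}\Omega_0$ in $H_x$ is $(\gamma\rho^x\gamma^*)_{ia,jb}\Omega_0$. So the component of $\rho^s_{ij}(\xi\otimes\eta)$ in $H_x$ is
\[
\sqrt{d_w/d_x}\;\bar\gamma^*(e_i\otimes\xi)\otimes\gamma^*(e_j\otimes\eta).
\]
If $s=(l,1)$, then $(U_s)_{ij}=\rho^s_{ij}$, and we put $(\gamma_1,\gamma_2)=(\bar\gamma,\gamma)$. If $s=(l,*)$, then $(U_s)_{ij}=\rho^s_{ji}$. In that case we exchange the two tensor factors of $H_w$ and of $H_x$ for the rest of this proof, and put $(\gamma_1,\gamma_2)=(\gamma,\bar\gamma)$. In both cases
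\begin{equation}\label{creation}
C_s(e_j\otimes\xi\otimes\eta)=\sqrt{d_w/d_x}\sum_{i=1}^Ne_i\otimes\gamma_1^*(e_i\otimes\xi)\otimes\gamma_2^*(e_j\otimes\eta).
\end{equation}

Let $L_x=\C^{d_w}\otimes\C^{d_x}$. Embed $H_x$ in $\C^N\otimes L_x$ by $\gamma_1\otimes1$, let $\pi_x$ be the projection onto it, and let $R_x$ be its orthogonal complement. Define
\[
J_x\zeta=(\cos\vartheta_x)^{-1}(1\otimes\pi_x)(\beta\otimes\zeta).
\]
By \eqref{creation}, the restriction of $C_s$ to $\C^N\otimes H_w$ is the coisometry $e_j\otimes\xi\otimes\eta\mapsto\xi\otimes\gamma_2^*(e_j\otimes\eta)$ onto $L_x$, followed by $J_x$. This restriction is a partial isometry by Lemma \ref{split}. Hence $J_x$ is a partial isometry with the same range. The projection
\[
J_x^*J_x=\frac{Nd_w}{d_x}(\tr_N\otimes\id)(\pi_x)
\]
has trace $(d_w/d_x)\dim H_x=d_wd_x=\dim L_x$, so it is the identity. This proves (1). The component of $\beta\otimes\zeta$ in $\C^N\otimes R_x$ therefore has norm $\sin\vartheta_x\|\zeta\|$, which gives (2) and (3).
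\end{proof}

\section{Deformation to free Haar unitaries}

We now join $U$ to $u$ by a short path of unitary matrices.

\begin{thm}\label{path}
There is a faithful unital representation of $\mc A_N$ on a Hilbert space $\mc H$, with a unit vector $\Omega$ inducing $\psi_N$, and there are skew-adjoint operators $\Xi_s$ on $\C^N\otimes\mc H$, such that the operators $U_s(t)=U_se^{t\Xi_s}$ have the following properties.
\begin{enumerate}
\item $\|\Xi_s\|\leq\theta_N$, $\Xi_s$ vanishes on $\C^N\otimes\Omega$, and $U_s(t)^*=U_{\bar s}(t)$ for $t\in\R$.
\item There is a self-adjoint unitary $\Gamma$ on $\mc H$ with $\Gamma\Omega=\Omega$ and $(1\otimes\Gamma)U_s(t)(1\otimes\Gamma)=U_s(-t)$.
\item There is a faithful unital representation of $\mc C_N$ on $\mc H$ in which $u_s$ acts as $U_s(1)$ and $\Omega$ induces $\varphi_N$.
\end{enumerate}
\end{thm}

Since $\|e^{\Xi_s}-1\|\leq2\sin(\theta_N/2)$, this contains the first assertion of Theorem \ref{A}.

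\begin{para}\textbf{The construction.}
To make room for the spaces $R_x$, we take infinitely many copies of $H$ and use their cyclic vectors. Let
\[
R=\bigoplus_{x\neq\emptyset}R_x,\qquad\mc F=\bigoplus_{k\geq0}R^{\otimes k},\qquad\mc H=H\otimes\mc F,
\]
and let $\Omega=\Omega_0\otimes1\in H\otimes R^{\otimes0}$. The algebra $\mc A_N$ acts on the factor $H$, and we keep the names $U_s,C_s,Q_s,p_k$ for the amplified operators. Because $\mc F=\C\oplus(R\otimes\mc F)$, we have
\[
H_\emptyset\otimes\mc F=\C\Omega\oplus\bigoplus_{x\neq\emptyset}R_x\otimes\mc F.
\]
Grouping the summand $R_x\otimes\mc F$ of this space with $H_x\otimes\mc F$, we obtain
\[
\mc H=\C\Omega\oplus\bigoplus_{x\neq\emptyset}\mc H_x,\qquad\mc H_x=(H_x\oplus R_x)\otimes\mc F=\C^N\otimes L_x\otimes\mc F.
\]

Let $q_s$ be the projection of $\C^N\otimes\mc H$ onto the direct sum of the spaces $\beta\otimes L_x\otimes\mc F$, where $x$ runs over the words beginning with $s$. Then $q_s$ vanishes on $\C^N\otimes\Omega$, and
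\begin{equation}\label{pp1}
q_saq_{s'}=\delta_{ss'}\tr_N(a)q_s\quad(a\in M_N),\qquad0\leq(\tr_N\otimes\id)(q_s)\leq N^{-2}.
\end{equation}
Let $X_s$ be the skew-adjoint operator which acts on $\C^N\otimes\mc H_x$ as
\[
\vartheta_x\bigl(J'_xJ_x^*-J_x(J'_x)^*\bigr)\otimes1_{\mc F}
\]
if $x$ begins with $s$, and is zero on the other summands. By Lemma \ref{angle}, $\|X_s\|\leq\theta_N$. By Proposition \ref{range}, the range of $Q_s$ is the direct sum of the spaces $J_xL_x\otimes\mc F$ over these $x$, and $e^{X_s}$ rotates $J_x\zeta\otimes f$ to $\beta\otimes\zeta\otimes f$. Thus
\begin{equation}\label{rot}
e^{X_s}Q_se^{-X_s}=q_s.
\end{equation}
Finally, put
\[
\Xi_s=U_s^*X_sU_s-X_{\bar s}.
\]
\end{para}

\begin{lem}\label{supp}
The operators $U_s^*X_sU_s$ and $X_{\bar s}$ have orthogonal supports, and both vanish on $\C^N\otimes\Omega$.
\end{lem}

\begin{proof}
Recall that $\vartheta_x=0$ for $|x|=1$ and that $R_x\otimes\mc F\subset H_\emptyset\otimes\mc F$. So $X_s$ is supported under the projection $f_s=p_0+Q_sp_{\geq2}$. By Lemma \ref{split},
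\[
U_s^*f_sU_s=C_{\bar s}p_0C_{\bar s}^*+C_s^*p_{\geq2}C_s=Q_{\bar s}p_1+(1-Q_{\bar s})p_{\geq1}=1-f_{\bar s}.
\]
This proves the first claim. For the second, $X_{\bar s}$ vanishes on $\C^N\otimes\Omega$ by definition, and $U_s$ maps $\C^N\otimes\Omega$ into $\C^N\otimes\mc H_s$, on which $X_s$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Lemma \ref{supp} gives the assertions about $\Xi_s$ in (1). It also gives
\begin{equation}\label{ut}
U_s(t)=e^{tX_s}U_se^{-tX_{\bar s}},
\end{equation}
whence $U_s(t)^*=U_{\bar s}(t)$ for real $t$.

For (2), let $\Gamma=(-1)^k$ on $H\otimes R^{\otimes k}$. It commutes with $\mc A_N$. In $\mc H_x$, the summand $H_x\otimes R^{\otimes k}$ lies in $H\otimes R^{\otimes k}$, whereas $R_x\otimes R^{\otimes k}$ lies in $H\otimes R^{\otimes(k+1)}$. Hence $1\otimes\Gamma$ anticommutes with every $X_s$, and (2) follows from \eqref{ut}.

For (3), put $\hat u_s=U_s(1)$, let $\mc C\subset B(\mc H)$ be the C$^*$-algebra generated by the entries of these matrices, and let $\omega=\tr_N\otimes\langle\,\cdot\,\Omega,\Omega\rangle$ on $M_N\otimes\mc C$. By Lemma \ref{split}, \eqref{rot} and \eqref{ut},
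\begin{equation}\label{pp2}
q_s\hat u_s=\hat u_s(1-q_{\bar s})=e^{X_s}C_se^{-X_{\bar s}}.
\end{equation}

We first prove freeness. Call $y=a_0\hat u_{s_1}a_1\dotsb\hat u_{s_k}a_k$, with $k\geq1$ and $a_j\in M_N$, \emph{reduced} if $\tr_N(a_j)=0$ whenever $1\leq j<k$ and $s_{j+1}=\bar s_j$. For such a word, \eqref{pp1} gives $q_{\bar s_j}a_jq_{s_{j+1}}=0$ for $1\leq j<k$. Let $\xi\in\C^N\otimes\Omega$. Then $q_{\bar s_k}a_k\xi=0$, and \eqref{pp2} shows by descending induction that $\hat u_{s_j}a_j\dotsb\hat u_{s_k}a_k\xi$ lies in the range of $q_{s_j}$. So $y\xi$ is orthogonal to $\C^N\otimes\Omega$, and $\omega(y)=0$. An alternating product of traceless matrices and nonzero powers of the $\hat u_{(l,1)}$ is either a single traceless matrix or a reduced word. Therefore the $\hat u_{(l,1)}$ are Haar unitaries, and together with $M_N$ they form a $*$-free family for $\omega$.

We next show that $\Omega$ is cyclic for $\mc C$. Give $H_w\otimes R_{x_1}\otimes\dotsb\otimes R_{x_j}$ the \emph{weight} $|w|+|x_1|+\dotsb+|x_j|$. The space of weight zero is $\C\Omega$. On $\mc H_x$ the weight is $|x|$ plus the weight in the factor $\mc F$, so every $X_s$ preserves weights. By \eqref{pp2}, $\hat u_s^*q_s$ lowers the weight by one. Suppose that $\mc H'=\overline{\mc C\Omega}$ contains all vectors of weight $k-1$. Let $x$ begin with $s$, and let $\zeta\in L_x\otimes\mc F$ be such that $\beta\otimes\zeta$ has weight $k$. Then
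\[
\beta\otimes\zeta=\hat u_s\bigl(\hat u_s^*q_s(\beta\otimes\zeta)\bigr)\in\C^N\otimes\mc H'.
\]
Taking coordinates, we find $e_i\otimes\zeta\in\mc H'$ for all $i$. Such vectors are total in the space of weight $k$, so $\mc H'=\mc H$ by induction.

It follows that the GNS representation of $\omega$ is faithful. Hence there is a state preserving isomorphism $M_N\otimes\mc C_N\to M_N\otimes\mc C$ which fixes $M_N$ and sends $u_s$ to $\hat u_s$. Its restriction to $\mc C_N$ is the required representation.
\end{proof}

\section{Asymptotic freeness results}

\begin{para}
Fix a unital C$^*$-algebra $\mc B$. For $\sigma\geq0$ put
\[
\lambda(\sigma)=2\sin\bigl(\tfrac12\min\{\sigma,\pi\}\bigr).
\]
As $\lambda(\sigma)\leq\sigma$, Theorem \ref{B} is contained in the following result.
\end{para}

\begin{thm}\label{main}
Let $N\geq2$, and let $P$ be a $*$-polynomial of degree at most $n$ with coefficients in $M_N(\mc B)$.
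\begin{enumerate}
\item If $n\geq2$, then
\[
\|\E[P(U)]-\E[P(u)]\|\leq\tfrac12\lambda\bigl((n-2)\theta_N\bigr)^2\|P\|_\infty.
\]
The same bound holds for the $M_N(\mc B)$-valued expectations, in which $\tr_N$ is not applied.
\item We have
\[
-\lambda(n\theta_N)\|P\|_\infty\leq\|P(U)\|-\|P(u)\|\leq\tfrac12\lambda(n\theta_N)^2\|P\|_\infty.
\]
\item If $P$ is self-adjoint, the spectra of $P(U)$ and $P(u)$ are at Hausdorff distance at most $\lambda(n\theta_N)\|P\|_\infty$.
\end{enumerate}
\end{thm}

This is a statement about a single value of $N$. To pass to the limit we use the following notions, the first two of which are taken from \cite{cs}.

\begin{defn}
For each $N$, let $D_N=(D_N(i))_{i\in I}$ be a family in a C$^*$-algebra with a conditional expectation $E_N$ onto $\mc B$. Polynomials in this definition have coefficients in $\mc B$.
\begin{enumerate}
\item $D_N$ \emph{converges weakly in norm} if $E[p]=\lim_NE_N[p(D_N)]$ exists in norm for every polynomial $p$. Subfamilies are then \emph{asymptotically free over $\mc B$} if they are free for $E$.
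\item $D_N$ \emph{converges infinitesimally in norm} if also $E'[p]=\lim_NN(E_N[p(D_N)]-E[p])$ exists in norm. Subfamilies are then \emph{asymptotically infinitesimally free over $\mc B$} if they are infinitesimally free for $(E,E')$.
\item Let $\mc D$ be a C$^*$-algebra generated by a unital copy of $\mc B$ and a family $d=(d(i))_{i\in I}$, and let $E:\mc D\to\mc B$ be a conditional expectation with faithful GNS representation. We say that $D_N$ \emph{converges strongly} to $d$ if $E_N[p(D_N)]\to E[p(d)]$ in norm and $\|p(D_N)\|\to\|p(d)\|$ for every $*$-polynomial $p$.
\item $D_N$ is \emph{closed under adjoints} if for each $i\in I$ there is $i'\in I$ with $D_N(i)^*=D_N(i')$ for all $N$.
\end{enumerate}
\end{defn}

\begin{thm}\label{limit}
Let $D_N$ be a family in $M_N(\mc B)$ for each $N$, and write $U_N$ for $U$ in dimension $N$.
\begin{enumerate}
\item Suppose that $D_N$ converges weakly (infinitesimally) in norm. Suppose also that $D_N$ is closed under adjoints, or that $\|D_N(i)\|=O(N^\delta)$ for each $i$ and each $\delta>0$. Then the sets $\{U_N(l),U_N(l)^*\}$, $l\in\N$, and $D_N$ are asymptotically (infinitesimally) free over $\mc B$. If $D'_N$ is a second family satisfying these hypotheses, the same conclusion holds for the two sets $U_N(1)D_NU_N(1)^*$ and $D'_N$.
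\item If $D_N$ converges strongly to $d$, then $(U_N,D_N)$ converges strongly to the family $(u,d)$ in $\mc D*_{\mc B}(C^*_r(\mathbb F_\infty)\otimes\mc B)$.
\end{enumerate}
\end{thm}

We will deduce Theorem \ref{main} from Theorem \ref{path} by means of a classical inequality of Bernstein.

\begin{lem}\label{bern}
Let $F$ be an entire function with values in a Banach space. Suppose that $\|F(z)\|=O(e^{\sigma|z|})$ and that $\|F(t)\|\leq1$ for $t\in\R$. Then
\[
\|F(t+1)-F(t)\|\leq\lambda(\sigma)\quad(t\in\R),\qquad\|F(1)-2F(0)+F(-1)\|\leq\lambda(\sigma)^2.
\]
\end{lem}

\begin{proof}
Let $\ell$ be a functional of norm less than $1$, and put $f(z)=\frac12\bigl(\ell(F(z))+\overline{\ell(F(\bar z))}\bigr)$. This function has exponential type at most $\sigma$, and on $\R$ it is real with $|f|<1$. For such functions the Bernstein--Szeg\H{o} inequality \cite[\S11.4]{boas} states that $(f')^2\leq\sigma^2(1-f^2)$ on $\R$. So $\arcsin f$ is $\sigma$-Lipschitz, and $|f(t+1)-f(t)|\leq\lambda(\sigma)$. Taking the supremum over $\ell$ gives the first inequality. For the second, apply the first to the function $F(z)-F(z-1)$, which is bounded by $\lambda(\sigma)$ on $\R$.
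\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\|P\|_\infty\leq1$. Represent $\mc B$ faithfully on a Hilbert space $\mc K$. Let $F(z)$ be the operator on $\C^N\otimes\mc H\otimes\mc K$ obtained by substituting $U_se^{z\Xi_s}$ for $v_s$ in $P$. By Theorem \ref{path}, $F$ is entire, $\|F(z)\|=O(e^{n\theta_N|z|})$, and $\|F(t)\|\leq1$ for real $t$. Also $F(-1)=\Gamma F(1)\Gamma$, where $\Gamma$ acts on the middle factor. Since the tensor products are minimal, $F(0)$ and $F(1)$ are the images of $P(U)$ and $P(u)$ in faithful representations.

Lemma \ref{bern} gives $\|F(1)-F(0)\|\leq\lambda(n\theta_N)$. This proves (3) and the left inequality in (2). The lemma also gives
\[
\bigl\|F(0)-\tfrac12\bigl(F(1)+\Gamma F(1)\Gamma\bigr)\bigr\|\leq\tfrac12\lambda(n\theta_N)^2,
\]
which proves the right inequality in (2).

For (1), let $V$ be the isometry $\xi\otimes\eta\mapsto\xi\otimes\Omega\otimes\eta$ on $\C^N\otimes\mc K$, and put $f(z)=V^*F(z)V$. Then $f(0)$ and $f(1)$ are the $M_N(\mc B)$-valued expectations of $P(U)$ and $P(u)$, and $f(-1)=f(1)$ because $\Gamma\Omega=\Omega$. By Theorem \ref{path}(1), $U_s(t)V=U_sV$ and $V^*U_s(t)=V^*U_s$ for real $t$, and hence for complex $t$. So in each monomial of $f$ the first and last unitary factors may be replaced by their values at $0$. Thus $\|f(z)\|=O(e^{(n-2)\theta_N|z|})$, and Lemma \ref{bern} yields $2\|f(1)-f(0)\|\leq\lambda((n-2)\theta_N)^2$. Applying the contraction $E_N$ completes the proof.
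\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Write $u_N$ for the family $u$ in \eqref{model}.

(1) The map $E_N$ is the average of the conjugations by the $N^2$ Weyl unitaries of $M_N$, one of which is the identity. This gives the Pimsner--Popa type inequality $x\leq N^2E_N[x]$ for $x\geq0$. Hence, for every $k\geq1$,
\[
\|D_N(i)\|^{2k}\leq N^2\bigl\|E_N\bigl[(D_N(i)^*D_N(i))^k\bigr]\bigr\|.
\]
If $D_N$ is closed under adjoints, the last norm is bounded in $N$. So in either case $\|D_N(i)\|=O(N^\delta)$ for all $\delta>0$. By Theorem \ref{main}(1), replacing $U_N$ by $u_N$ changes each joint moment by $o(N^{-1})$. It therefore suffices to treat $u_N$, for which the sets in question are exactly free over $\mc B$.

Consider the multilinear moment maps
\[
\mu_N(b_0,\dotsc,b_k)=E_N[b_0D_N(i_1)b_1\dotsb D_N(i_k)b_k],
\]
and likewise those of $D'_N$. They converge pointwise to maps $\mu$, so their norms are bounded in $N$ by the uniform boundedness principle. In the infinitesimal case the same applies to $N(\mu_N-\mu)$. Consequently, substituting such maps into one another preserves pointwise convergence. In the infinitesimal case it also preserves the existence of a pointwise expansion $\mu+N^{-1}\mu'+o(N^{-1})$, and the coefficient of $N^{-1}$ obeys the Leibniz rule. By \eqref{free}, each joint moment of free sets is obtained from their separate moments by finitely many substitutions, products and sums, in a way which does not depend on $N$. So the joint distribution converges weakly (infinitesimally) in norm. Identity \eqref{free} holds for every $N$. Its limit is \eqref{free} for $E$, and in the infinitesimal case its coefficient of $N^{-1}$ is \eqref{inffree}.

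(2) The norms $\|D_N(i)\|$ are bounded in $N$ for each $i$, so by Theorem \ref{main} we may again replace $U_N$ by $u_N$. What remains is an instance of the stability of strong convergence under reduced amalgamated free products, due to Gao and Kunnawalkam Elayavalli \cite{gke}. We give their Toeplitz algebra argument in the case at hand.

Let $x$ be a $*$-polynomial in $(u,d)$, and let $x_N$ be the same polynomial in $(u_N,D_N)$. The $*$-moments converge by the proof of (1). Since the GNS representation is faithful, $\|x\|^2$ is the supremum of $\|E[y^*x^*xy]\|$ over $*$-polynomials $y$ with $\|E[y^*y]\|\leq1$. It follows that $\liminf\|x_N\|\geq\|x\|$.

For the reverse inequality, let $\mc O_\infty$ be generated by isometries $V_l$, $l\in\N$, with orthogonal ranges, and give it the vacuum state. By \cite{pim,shl}, the algebra $\mc T(\mc D)=\mc D*_{\mc B}(\mc O_\infty\otimes\mc B)$ is the universal C$^*$-algebra generated by a unital copy of $\mc D$ and elements $V_l$ with
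\begin{equation}\label{toep}
V_k^*aV_l=\delta_{kl}E[a]\qquad(a\in\mc D).
\end{equation}
The elements $V_l+V_l^*$ are free semicirculars. Choose a continuous $g:[-2,2]\to\mathbb T$ which carries the semicircle law to Haar measure. By the embedding theorem for reduced amalgamated free products of subalgebras \cite{bd}, the assignment $u(l)\mapsto g(V_l+V_l^*)$ embeds $\mc D*_{\mc B}(C^*_r(\mathbb F_\infty)\otimes\mc B)$ in $\mc T(\mc D)$. All of this applies to $M_N(\mc B)$ as well. Now let
\[
\mc Q=\prod_N\mc T(M_N(\mc B))\Big/\bigoplus_N\mc T(M_N(\mc B)).
\]
By strong convergence, $p(d)\mapsto(p(D_N))_N$ defines a unital $*$-homomorphism $\mc D\to\mc Q$, and the classes of the $V_l$ satisfy \eqref{toep}. The resulting $*$-homomorphism $\mc T(\mc D)\to\mc Q$ sends $x$ to $(x_N)_N$. Hence $\limsup\|x_N\|\leq\|x\|$.
\end{proof}

\begin{para}\textbf{Optimality.}
From now on $U$ and $u$ denote the single matrices $U_s$ and $u_s$, where $s=(l,1)$. Our examples exploit the fact that $U^\top$ is unitary while $u^\top$ is far from unitary. The $*$-distribution of $u^\top$ was computed by Mingo, Popa and Szpojankowski \cite{mps}. We also need an operator-valued estimate, so we argue directly. For a unitary $N\times N$ operator matrix $v$, put
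\[
Y(v)=v^\top(v^\top)^*,\qquad h(v)=(\tr_N\otimes\id)\bigl[(Y(v)-1)^2\bigr].
\]
Then $h(U)=0$. In what follows, $O(\cdot)$ refers to the operator norm and the implied constants are absolute.
\end{para}

\begin{lem}\label{transp}
We have $2-2N^{-2}\leq\|u^\top\|\leq2$ and $h(u)=1+O(N^{-1})$.
\end{lem}

\begin{proof}
We work in the representation of Section 4 and write $\mc E=\tr_N\otimes\id$. For $s'\in S$ put $c_{s'}=q_{s'}u_{s'}$. By \eqref{pp1} and \eqref{pp2}, we have $u=c_s+c_{\bar s}^*$ and
\[
c_{s'}^*e_{ik}c_{s''}=\delta_{s's''}\delta_{ik}N^{-1}(1-q_{\overline{s'}}).
\]
The $(i,k)$ entry of $(c_{s'}^\top)^*c_{s''}^\top$ is $N\mc E[c_{s'}^*e_{ik}c_{s''}]$. So the operators $\sigma=c_s^\top$ and $\tau=c_{\bar s}^\top$ satisfy, by \eqref{pp1},
\[
u^\top=\sigma+\tau^*,\qquad\sigma^*\tau=0,\qquad1-N^{-2}\leq\sigma^*\sigma\leq1,\qquad1-N^{-2}\leq\tau^*\tau\leq1.
\]
In particular $\|u^\top\|\leq2$. The polar parts $\sigma_0,\tau_0$ are isometries with orthogonal ranges, within $N^{-2}$ of $\sigma,\tau$. The isometry $\sigma_0\tau_0$ is not unitary, so its spectrum contains $1$. Hence $(\sigma_0+\tau_0^*)\tau_0=1+\sigma_0\tau_0$ has norm $2$, and $\|u^\top\|\geq2-2N^{-2}$.

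Next, $\mc E[\sigma\sigma^*]=\mc E[c_sc_s^*]=\mc E[q_s]\leq N^{-2}$. By the Cauchy--Schwarz inequality, $\mc E[\sigma y]$ and $\mc E[y\sigma^*]$ have norm at most $\|y\|/N$ for every $y$. Now
\[
Y(u)-1=\sigma\sigma^*+\sigma\tau+\tau^*\sigma^*+O(N^{-2}).
\]
Of the nine products in the square of the main term, eight begin with $\sigma$ or end with $\sigma^*$. The remaining one is $\tau^*\sigma^*\sigma\tau=1+O(N^{-2})$.
\end{proof}

\begin{ex}\label{ex1}
Let $\mc B=M_N^{\otimes4}$, and number the tensor factors of $M_N(\mc B)=M_N\otimes\mc B$ from $0$ to $4$. Let $\Pi_{jk}$ be the projection onto $\beta$ in the factors $j,k$. For a unitary $v\in M_N\otimes B(\mc K)$, let $v^{(k)}$ denote $v$ acting on the factor $k$ and on $\mc K$. This is the conjugate of $v=v^{(0)}$ by the flip of the factors $0$ and $k$, so it is a monomial of degree one with unitary coefficients. Our operators will act trivially on the factor $0$, which we omit.

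In the factors $2,3,4$ we have, for $\xi\in\mc K$,
\[
\Pi_{23}v^{(3)}(e_i\otimes\beta\otimes\xi)=N^{-1}\sum_k\beta\otimes e_k\otimes v_{ik}\xi=N^{-1}\beta\otimes v^\top(e_i\otimes\xi).
\]
So the monomial $P_0(v)=\Pi_{23}v^{(3)}\Pi_{34}$ satisfies
\begin{equation}\label{p0}
\|P_0(v)\|=N^{-1}\|v^\top\|.
\end{equation}
By Lemma \ref{transp}, $\|P_0(u)\|-\|P_0(U)\|\geq N^{-1}-2N^{-3}$. Thus for $n=1$ the left inequality in Theorem \ref{B}(2) is sharp up to $O(N^{-3})$. The self-adjoint polynomial $\left(\begin{smallmatrix}0&P_0\\P_0^*&0\end{smallmatrix}\right)$ shows the same for Theorem \ref{B}(3). Finally, if $\mc A_N$ and $\mc C_N$ act faithfully on one Hilbert space, then
\[
\|U-u\|\geq\|P_0(U)-P_0(u)\|\geq N^{-1}-2N^{-3}.
\]
This completes the proof of Theorem \ref{A}.
\end{ex}

\begin{ex}\label{ex2}
To accumulate the discrepancy along a long word we iterate a product of two reflections, as in Grover's search algorithm \cite{gro}. Keep the notation of Example \ref{ex1}, and define
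\[
T\xi=(v^{(1)})^*(\beta\otimes\beta\otimes\xi),\qquad r=\Pi_{34},\qquad p=(v^{(3)})^*\Pi_{23}(1-\Pi_{14})v^{(3)}.
\]
Here $T:\mc K\to(\C^N)^{\otimes4}\otimes\mc K$ is an isometry, $r$ and $p$ are projections, and $rT=T$. We have
\begin{align*}
v^{(3)}T\xi&=N^{-1}\sum_{a,b,c,d}e_a\otimes e_b\otimes e_c\otimes e_d\otimes v_{cd}(v_{ba})^*\xi,\\
\Pi_{23}v^{(3)}T\xi&=N^{-3/2}\sum_{a,d}e_a\otimes\beta\otimes e_d\otimes Y(v)_{da}\xi.
\end{align*}
Since $\sum_aY(v)_{aa}=N$, applying $1-\Pi_{14}$ replaces $Y(v)$ by $Y(v)-1$ in the last sum. Therefore
\begin{equation}\label{tpt}
T^*pT=N^{-2}h(v).
\end{equation}
Now put
\[
G=(2r-1)(1-2p),\qquad Z=1-r+TT^*=(v^{(1)})^*(1-\Pi_{34}+\Pi_{12}\Pi_{34})v^{(1)}.
\]
Both are monomials of degree two with contractive coefficients. Inserting the projection $Z$ from time to time will keep the iteration close to a plane rotation, in the manner of the quantum Zeno effect. For $W=G^L$ or $W=(ZG^L)^K$, with $K,L\geq1$, consider
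\begin{equation}\label{pw2}
P_W(v)=\Pi_{12}\Pi_{34}\,v^{(1)}W(v^{(1)})^*\,\Pi_{12}\Pi_{34}=\Pi_{12}\Pi_{34}\otimes T^*WT.
\end{equation}
This is a monomial with contractive coefficients, of degree $2L+2$ or $2K(L+1)+2$ respectively.
\end{ex}

\begin{prop}\label{grover}
If $v=U$, then $T^*G^LT=T^*(ZG^L)^KT=1$. If $v=u$, $N\geq3$ and $\varepsilon=2L/N$, then
\begin{align}
T^*G^LT&=1-\tfrac12\varepsilon^2+O(\varepsilon^2N^{-1}+\varepsilon^4),\label{g1}\\
T^*(ZG^L)^KT&=\cos(K\varepsilon)+O(K\varepsilon^2).\label{g2}
\end{align}
\end{prop}

\begin{proof}
If $v=U$, then $pT=0$ by \eqref{tpt}. So $GT=T=ZT$, which proves the first claim.

Let $v=u$. By \eqref{p0} and Lemma \ref{transp}, $\|pr\|\leq2/N<1$. Put $\kappa=rpr$ and $\nu=(1-r)pr$, and write $\kappa=\sin^2\Phi$, where $\Phi=r\Phi r$ and $0\leq\Phi\leq\arcsin(2/N)$. Since $\nu^*\nu=\kappa-\kappa^2$, the polar decomposition of $\nu$ is $\Lambda\sin\Phi\cos\Phi$. Here $\Lambda^*\Lambda$ is the support of $\Phi$, and $r\Lambda=0$. From $pr=\kappa+\nu$ and $p\nu=(\kappa+\nu)(1-\kappa)$ we get
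\[
Gr=r-2\kappa+2\nu,\qquad G\nu=\nu(1-2\kappa)-2\kappa(1-\kappa).
\]
These give the case $L=1$ of the identities
\begin{equation}\label{plane}
G^Lr=r\cos(2L\Phi)+\Lambda\sin(2L\Phi),\qquad G^L\Lambda=\Lambda\cos(2L\Phi)-\sin(2L\Phi),
\end{equation}
and the general case follows by induction. Note that $2L\Phi=O(\varepsilon)$ and $N^{-1}\leq\varepsilon$. Moreover, by \eqref{tpt} and Lemma \ref{transp},
\begin{equation}\label{tkt}
N^2T^*\kappa T=1+O(N^{-1}).
\end{equation}
As $T^*\Lambda=0$ and $\cos(2L\Phi)=1-2L^2\kappa+O(\varepsilon^4)$, we obtain \eqref{g1}.

For \eqref{g2}, put $T'=N\nu T$, so that $\|T'\|\leq2$ and $rT'=0$. Expanding \eqref{plane} to first order gives
\[
G^LT=T+\varepsilon T'+O(\varepsilon^2),\qquad G^LT'=T'-\varepsilon N^2\kappa T+O(\varepsilon^2).
\]
We have $ZT=T$ and $ZT'=T'$. By \eqref{tkt}, $N^2Z\kappa T=N^2TT^*\kappa T=T+O(N^{-1})$. Hence
\[
ZG^L(T\pm iT')=e^{\mp i\varepsilon}(T\pm iT')+O(\varepsilon^2).
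\]
Since $ZG^L$ is a contraction, iteration yields
\[
(ZG^L)^K(T\pm iT')=e^{\mp iK\varepsilon}(T\pm iT')+O(K\varepsilon^2).
\]
Average over the two signs and multiply by $T^*$, using $T^*T'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\alpha=\min\{(m-1)/N,\pi/2\}$. Since $0<\alpha\leq\pi/2$, we have $\sin(\alpha(1+\delta))=(1+O(|\delta|))\sin\alpha$. By Theorem \ref{main}(1),
\[
\Delta_N(m)\leq2\sin^2\bigl(\min\{(m-1)\theta_N,\pi/2\}\bigr)=(1+O(N^{-2}))\,2\sin^2\alpha.
\]

For the lower bound, let $N$ be large and put $M=\min\{m-1,\lfloor\pi N/2\rfloor\}$, so that $M/N=\alpha(1+O(N^{-1}))$. By \eqref{pw2} and Proposition \ref{grover},
\begin{equation}\label{err}
\|\E[P_W(U)]-\E[P_W(u)]\|=|1-\varphi_N(T^*WT)|,
\end{equation}
where the right side is evaluated at $v=u$.

If $M\leq N^{4/5}$, take $W=G^M$. Then $P_W$ has degree $2M+2\leq2m$. By \eqref{g1}, the quantity \eqref{err} equals
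\[
2M^2N^{-2}\bigl(1+O(N^{-1}+M^2N^{-2})\bigr)=(1+O(N^{-2/5}))\,2\sin^2\alpha.
\]

If $M>N^{4/5}$, take $W=(ZG^L)^K$ with $K=\lfloor\sqrt M\rfloor$ and $L=K-1$. Then $P_W$ has degree $2K^2+2\leq2m$, and $KL/N=\alpha(1+O(M^{-1/2}))$. By \eqref{g2}, the quantity \eqref{err} equals
\[
2\sin^2(KL/N)+O(M^{3/2}N^{-2})=(1+O(M^{-1/2}))\,2\sin^2\alpha.
\]
Since $M^{-1/2}<N^{-2/5}$, the proof is complete.
\end{proof}

\begin{para}\textit{Remarks.}
\begin{enumerate}
\item Fix $L$, and let $W=G^L$ and $n=2L+2$. By Proposition \ref{grover},
\[
N^2\bigl(\|P_W(U)\|-\|P_W(u)\|\bigr)\to\tfrac12(n-2)^2.
\]
So the right inequality in Theorem \ref{B}(2) has the correct order in $N$, and its constant is asymptotically correct for large $n$.

\item The words in \cite{cs} are the monomials with $A_0=1$. Any monomial takes this form after multiplication on the left by $v_sv_{\bar s}$, so the range $m=o(N)$ is sharp for those words too. The examples can be placed in any fixed $\mc B$ which contains all matrix algebras unitally.

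\item The algebra generated by the two representations in Theorem \ref{A} cannot be replaced by a tracial one. If $\mc A_N$ and $\mc C_N$ lie in a C$^*$-algebra with a trace extending $\psi_N$ and $\varphi_N$, then Lemma \ref{transp} gives
\[
\|U-u\|\geq\|U-u\|_2=\|U^\top-u^\top\|_2\geq\tfrac13\|Y(u)-1\|_2=\tfrac13+O(N^{-1}).
\]

\item Let $O$ be a Haar quantum orthogonal matrix. By \cite{ban}, the entries of $U$ have the same $*$-distribution as those of $zO$, where $z$ is a Haar unitary free from the entries of $O$. If $P$ is a polynomial in elements $vAv^*$ and $B$, with $A,B\in M_N(\mc B)$, then $P(zO)=zP(O)z^*$. So Theorem \ref{main} holds for such $P$ with $O$ in place of $U$. It fails for general $P$: the monomial $\Pi_{12}v^{(1)}v^{(2)}\Pi_{12}$ equals $\Pi_{12}$ at $O$ and has expectation zero at $u$.

\item Our optimality statements are asymptotic in $N$. We have not determined the least distance in Theorem \ref{A}, or the numbers $\Delta_N(m)$, exactly for fixed $N$.
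\end{enumerate}
\end{para}

\end{document}
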